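\documentclass{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Unitarity and Renormalizability off the Mass Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The background field gauge gives a spontaneously broken gauge theory a finite effective action whose tree graphs contain only physical fields. Its vertices, however, depend on the quantum gauge parameter and have unphysical cuts. It is shown that both defects disappear when the unitary gauge is imposed after a gradient flow. For any compact gauge group and any scalar sector that leaves all particles massive, the resulting off-shell Green functions are, to all orders, finite without contact counterterms, gauge independent, and subject to a cutting equation with only physical intermediate states. They define a gauge invariant effective action with no other singularities.
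\end{abstract}

\section{Introduction}

The Higgs mechanism gives mass to non-Abelian vector bosons without giving up either unitarity or renormalizability. The S-matrix has both properties, but the Green functions from which it is computed usually have only one. To fix the notation I begin with the two standard gauges.

Let $G$ be a compact gauge group with Lie algebra $\mathfrak g$. It acts on real scalars $\phi\in\mathbb R^n$ through antisymmetric generators $t_a$, in which the gauge couplings are absorbed. I omit fermions and work in Euclidean dimension $d=4-2\epsilon$. With $A_\mu=A^a_\mu t_a$ and $D_\mu=\partial_\mu+A_\mu$ the action is
\begin{align}
S[A,\phi]=\int d^dx\left[\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+\tfrac12(D_\mu\phi)^TD_\mu\phi+V(\phi)\right],
\label{action}
\end{align}
where $V$ is an invariant polynomial of degree four. It is unchanged by
\begin{align}
\delta A_\mu=\partial_\mu\omega+[A_\mu,\omega],\qquad \delta\phi=-\omega\phi .
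\label{gauge}
\end{align}
Let $v$ be a minimum of $V$, and let $\mathcal N$ be the orthogonal complement of $\mathfrak gv$ in $\mathbb R^n$. I assume that the Hessian of $V$ is positive on $\mathcal N$. Until the end of Section 4 I also assume that the vector mass matrix $M^2_{ab}=(t_av)^Tt_bv$ is positive, so that the unbroken subgroup is finite.

For $\phi$ near $v$ the equations
\begin{align}
\phi=e^{\theta}(v+\eta),\qquad W_\mu=e^{-\theta}(\partial_\mu+A_\mu)e^{\theta},\qquad \theta\in\mathfrak g,\quad\eta\in\mathcal N,
\label{ugauge}
\end{align}
determine $\theta$, $\eta$ and $W$ as power series. The fields $\Phi=(W,\eta)$ are invariant under \eqref{gauge}, and using them as variables is the unitary (U-) gauge. Only physical particles propagate. But the vector propagator
\begin{align}
D_{\mu\nu}(k)=\frac{\delta_{\mu\nu}+k_\mu k_\nu/m^2}{k^2+m^2}
\label{proca}
\end{align}
does not fall at large $k$, and the Green functions have divergences that the counterterms of \eqref{action} cannot remove. In the $R_\xi$ gauges one adds $f^af^a/2\xi$ and a ghost term to the Lagrangian, with
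\begin{align}
f^a=\partial_\mu A^a_\mu+\xi\,(t_av)^T\phi .
\label{rxi}
\end{align}
The Green functions are then finite, but they have cuts due to Goldstone bosons and ghosts.

Tupper \cite{Tupper} combined the two gauges by means of background fields $B_\mu$ and $\beta$; see also \cite{Shore,DWD}. The quantum fields are fixed by a background covariant version of \eqref{rxi}. The effective action $\Gamma[B,\beta]$ is then finite and gauge invariant, and the background can be put in the U-gauge. The lines that join its vertices are physical, but the lines inside them are not. The vertices depend on $\xi$ and have thresholds at $4\xi m^2$. The choice $\xi=1$, which is the pinch technique, puts these thresholds on top of the physical ones \cite{PP,BP}, yet the spectral density of the Higgs propagator still becomes negative \cite{MS}. A nonlinear parametrization makes the Higgs self-energy independent of $\xi$, but leaves it divergent off shell \cite{DDW}.

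Another route uses the polynomial gauge invariant operators of Fr\"ohlich, Morchio and Strocchi \cite{FMS}. They have been renormalized to all orders in the Abelian model \cite{Sonoda} and for $SU(2)$ with a doublet \cite{Dudal}. Their Green functions need contact subtractions, and for some groups and representations no such operator creates a vector boson. Kikuchi, Nishiwaki and Oda \cite{KNO} proposed to regulate $\phi^T\phi$ by the gradient flow. Recently Bali \cite{Bali} applied the flow to the composite Higgs, vector and fermion operators of the Standard Model, and worked out their renormalization at one loop. The flow smears in Euclidean time, however, so the usual argument from reflection positivity is lost and unitarity has to be established afresh. There are also approaches that single out a direction in spacetime \cite{SB,MRS}, which I do not consider.

The question is thus whether a general broken theory has one set of covariant off-shell Green functions that is both finite and unitary. I will show that it does. Let the fields flow for a time $\tau>0$, then apply \eqref{ugauge}, and call the result $\hat\Phi=(\hat W,\hat\eta)$. The following statements hold to all orders in the loop expansion.
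\begin{enumerate}
\item[(i)] All momentum space Green functions of $\hat\Phi$ are finite. Besides the usual renormalization of the couplings, one needs only a $G$-covariant linear renormalization of the initial scalar field of the flow.
\item[(ii)] They are the same in all $R_\xi$ and background gauges, and are given by the U-gauge Feynman rules.
\item[(iii)] In Minkowski space they obey the cutting equation with physical intermediate states only, and they reduce to the usual S-matrix.
\item[(iv)] They define a finite, gauge invariant and $\xi$-independent effective action $\Gamma_\tau[B,\beta]=S[B,\beta]+O(\hbar)$, whose vertices have no singularities other than those of these Green functions.
\end{enumerate}

Section 2 describes the flow and its power counting, and Section 3 carries out the renormalization. Both adapt the method of L\"uscher and Weisz \cite{LW,Luscher,HMS} to a shifted scalar field. Section 4 contains the main new steps: the flowed U-gauge for an arbitrary group, its cutting equation, and the effective action. Section 5 checks the construction at one loop and compares it with the background field gauge.

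\section{The Flow Formalism}

I take the renormalization of the four-dimensional theory from \cite{LZJ,BRS,SSV}, in the following form. There is a gauge invariant bare action $S_0[A_0,\phi_0]$, which differs from \eqref{action} only in its couplings, with $A_0$ normalized so that $D=\partial+A_0$. The bare fields are
\begin{align}
A_0=Z_AA,\qquad \phi_0=Z_\phi\phi+\delta v,\qquad c_0=Z_cc ,
\end{align}
and \eqref{rxi} is imposed on the renormalized fields. The total action is invariant under the BRS transformation
\begin{align}
QA_{0\mu}=\partial_\mu c_0+[A_{0\mu},c_0],\quad Q\phi_0=-c_0\phi_0,\quad Qc_0=-c_0^2,\quad Q\bar c=f/\xi .
\end{align}
All Green functions of $A,\phi,c,\bar c$ and of the operators $QA$, $Q\phi$ are finite. In minimal subtraction the $Z$'s are independent of $v$ and commute with $G$. In this section and the next I set $\xi=1$, so that every propagator is $1/(k^2+m^2)$.

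The flowed fields $\cA_\mu$, $\chi$ and $\cC$ depend on a flow time $\sigma\ge0$. If $\cD_\mu$ and $\mathcal F_{\mu\nu}$ are the covariant derivative and field strength of $\cA$, they obey
\begin{subequations}
\label{flow}
\begin{align}
\partial_\sigma\cA_\mu&=\cD_\nu\mathcal F_{\nu\mu}+\cD_\mu\partial_\nu\cA_\nu, & \cA(0)&=A_0,\\
\partial_\sigma\chi&=\cD_\mu\cD_\mu\chi-(\partial_\nu\cA_\nu)\chi, & \chi(0)&=\zeta\phi_0+y,\\
\partial_\sigma\cC&=\cD_\mu\partial_\mu\cC, & \cC(0)&=c_0 .
\end{align}
\end{subequations}
The matrix $\zeta=1+O(\hbar)$ commutes with $G$, and the constant vector $y=O(\hbar)$ is $G$-invariant. Both will be fixed in Section 3. A transformation \eqref{gauge} of $(\cA,\chi)$ maps solutions to solutions provided $\partial_\sigma\omega=\cD_\mu\partial_\mu\omega$, as one checks by substitution. A gauge transformation of $(A_0,\phi_0)$ therefore induces a gauge transformation at each later time. In particular
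\begin{align}
Q\cA_\mu=\cD_\mu\cC,\qquad Q\chi=-\cC\chi .
\label{brsflow}
\end{align}

For $X=(\cA,\chi-v,\cC)$ the equations \eqref{flow} have the form $\partial_\sigma X=\partial^2X+R(X)$. Here $R$ is at least quadratic in $X$, and has dimension three if $v$ is counted as dimension one. For example,
\begin{align}
\partial_\sigma\chi=\partial^2\chi+2\cA_\mu\partial_\mu\chi+\cA_\mu\cA_\mu\chi .
\label{chiflow}
\end{align}
Iteration expresses $X$ as a sum of trees. The leaves lie at $\sigma=0$ and carry the initial data. The flow vertices come from $R$, and their times are integrated. An edge $e$ that runs from time $\sigma'_e$ to time $\sigma_e$ carries the factor $e^{-u_ek_e^2}$, with $u_e=\sigma_e-\sigma_e'$. A local monomial in the flowed fields at a fixed positive time is a \emph{root}, from which one or more trees descend. A Green function is an ordinary Feynman graph with such trees attached.

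Give each ordinary line $l$ a Schwinger parameter $\alpha_l$. The loop integrals are then Gaussian and leave the integrand
\begin{align}
P\,\cU^{-d/2-\kappa}\exp\Big(-\cE-\sum_l\alpha_lm_l^2\Big).
\label{param}
\end{align}
Here $\cE$ is the stationary value of $\sum\alpha_lk_l^2+\sum u_ek_e^2$ with respect to the loop momenta, and $\cU$ is the determinant of its quadratic part. The factor $P$ is a polynomial in the parameters and external momenta, and $\kappa$ is an integer.

No singularity arises when two positive flow times meet. To see this, let the trees have $\nu$ edges in all. For any $\sigma<\sigma_e$, the momentum $k_e$ is the sum of the momenta of those edges at or beneath $e$ that cross the time $\sigma$. Apply the Cauchy--Schwarz inequality to this sum, integrate over $0<\sigma<\sigma_e$, and sum over $e$. The result is
\begin{align}
\nu^{-2}\sum_e\sigma_ek_e^2\;\le\;\sum_eu_ek_e^2\;\le\;\sum_e\sigma_ek_e^2 .
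\label{compare}
\end{align}
So $\cU$ is comparable with the determinant of an ordinary graph in which $e$ has the parameter $\sigma_e$.

Now order the $\alpha_l$ and the times of the flow vertices by size, and take successive ratios as variables. In each such sector $\cU$ is a polynomial bounded above and below by multiples of one monomial. It is therefore that monomial times a function without zeros, and the usual analysis of poles applies \cite{BM,LW}. Poles come from scaling the parameters of a subgraph $\gamma$ to zero. Once subdivergences are subtracted, the pole is a polynomial in the external momenta and dimensionful parameters, of the degree given by dimensional analysis.

If $\gamma$ contains a flow vertex, it contains all edges beneath that vertex. It never contains an edge ending on a root, since for such an edge $\sigma_e$ is fixed and positive. Hence \textbf{no root belongs to a divergent subgraph}, however many fields it contains and however many roots are present.

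Let a connected $\gamma$ have $E$ external ordinary lines, $r$ outgoing edges, and $q$ insertions of $QA$ or $Q\phi$. A flow vertex has dimension three and its time integral has dimension $-2$. Each tree in $\gamma$ therefore counts as an operator of dimension one, and
\begin{align}
\deg\gamma=4-E-3r-2q .
\label{degree}
\end{align}
The subgraphs with $r=0$ are those of the four-dimensional theory. The only other divergent ones have $r=1$, $q=0$ and $E\le1$. Such a subgraph shrinks to a leaf, so its pole acts as a change of the initial data. By rotation invariance and ghost number this change is
\begin{align}
\Delta\cA_\mu(0)=zA_\mu,\qquad\Delta\chi(0)=z'\phi+y',\qquad\Delta\cC(0)=z''c .
\label{delta}
\end{align}
The constant matrices $z,z',z''$ come from logarithmic divergences. They can be computed at $v=0$, and so commute with $G$. The constant $y'$ has dimension one and could, at this stage, point along $v$.

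\section{Renormalization of the Flowed Fields}

A nonzero $z$, or a $y'$ that is not invariant, would destroy the gauge covariance of the flow. I now exclude both, by induction on the number of loops.

Consider the connected Green functions of the renormalized fields, of $QA$ and $Q\phi$, and of arbitrary roots. Suppose that $\zeta$ and $y$ have been chosen, with the stated invariance, so that all of these are finite through $L-1$ loops. By Section 2 the $L$-loop pole of any of them is a tree-level Green function in which $\Delta$ has been applied to the flowed fields. Here $\Delta$ is the derivation induced by \eqref{delta}, and it does not act on the four-dimensional fields.

Let $O$ be $\cA_\mu$ or $\chi$ at a positive time. Let $Y$ be the exponential of source terms for $A$, $\phi$ and $\bar c$. The Slavnov--Taylor identity reads
\begin{align}
\langle (QO)\,Y\rangle+\langle O\,QY\rangle=0 .
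\label{st}
\end{align}
By \eqref{brsflow} $QO$ is itself a root, so both terms are among the functions considered. The $L$-loop pole of the connected part of \eqref{st} is
\begin{align}
\langle(\Delta QO)\,Y\rangle_{\rm tree}+\langle(\Delta O)\,QY\rangle_{\rm tree}=0 .
\end{align}
The identity \eqref{st} also holds at tree level with $\Delta O$ in place of $O$. Subtracting it gives
\begin{align}
\langle(\Delta QO-Q\Delta O)\,Y\rangle_{\rm tree}=0 .
\end{align}
A tree-level expectation value is the value on the classical solution, and the sources in $Y$ produce arbitrary classical fields $A$, $\phi$, $c$. Thus $\Delta QO=Q\Delta O$ as classical functionals. This holds at every positive flow time, and hence also at $\sigma=0$, where it says
\begin{subequations}
\begin{align}
\partial_\mu(z''c)+[A_\mu,z''c]+[zA_\mu,c]&=z\big(\partial_\mu c+[A_\mu,c]\big),\label{c1}\\
(z''c)\phi+c\,(z'\phi+y')&=z'c\,\phi .\label{c2}
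\end{align}
\end{subequations}

The derivative terms in \eqref{c1} give $z''=z$. Since $z$ commutes with $G$, we have $[zA_\mu,c]=[A_\mu,zc]=z[A_\mu,c]$. The remaining terms then show that $z$ vanishes on $[\mathfrak g,\mathfrak g]$. It also maps the centre of $\mathfrak g$ into itself. But the central components of $\cA$ obey the free heat equation, so no flow vertex has such an outgoing edge. Therefore $z=z''=0$. Since $z'$ commutes with $G$, equation \eqref{c2} reduces to $c\,y'=0$, so $y'$ is invariant.

The replacements $\zeta\to\zeta-z'$ and $y\to y-y'$ now cancel the $L$-loop poles and preserve \eqref{brsflow}. This completes the induction: \textbf{all Green functions of local polynomials in the flowed fields are finite in the broken phase}. For scalars coupled to an unbroken gauge field, the constant $\zeta$ has been computed through two loops in \cite{Borgulat}.

\section{The Flowed U-gauge for Spontaneously Broken Theories}

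Fix $\tau>0$ and apply \eqref{ugauge} to the flowed fields:
\begin{align}
\chi(\tau)=e^{\hat\theta}(v+\hat\eta),\qquad\hat W_\mu=e^{-\hat\theta}\big(\partial_\mu+\cA_\mu(\tau)\big)e^{\hat\theta},\qquad\hat\eta\in\mathcal N .
\label{hat}
\end{align}
The fields $\hat\Phi=(\hat W,\hat\eta)$ are power series in $\cA(\tau)$, $\chi(\tau)-v$ and $\partial\chi(\tau)$, with finite coefficients. Only finitely many terms contribute to a given Green function at a given loop order, and each term is a root. By Section 3, \textbf{the Green functions of $\hat\Phi$ are finite}, which is (i). The order of the two operations matters. At $\tau=0$ the same series contains composite operators of unbounded dimension, each with its own divergences.

Next, a gauge transformation of the bare fields induces one of $(\cA(\tau),\chi(\tau))$, and this leaves $\hat\Phi$ unchanged. So $\hat\Phi$ depends only on the U-gauge variables $\Phi$ of the bare fields. It can be computed by starting the flow from $(W,v+\eta)$, and at lowest order
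\begin{align}
\hat\Phi=e^{\tau\partial^2}\Phi+O(\Phi^2).
\label{linear}
\end{align}
Change variables in the functional integral from $(A_0,\phi_0)$ to $(\Phi,\theta)$, as in \cite{Sonoda}. The Jacobian is the exponential of a multiple of $\delta^d(0)$, which is $1$ in dimensional regularization. Neither $S_0$ nor $\hat\Phi$ depends on $\theta$. The integral over $\theta$ and the ghosts is
\begin{align}
\int[d\theta]\,\det\Big(\frac{\delta f}{\delta\theta}\Big)e^{-\int f^2/2\xi}=\int[df]\,e^{-\int f^2/2\xi},
\end{align}
a constant. This step needs only that the linearization of $f$ in $\theta$ be invertible. That is true in every $R_\xi$ gauge, where it is $\partial^2-\xi M^2$, and in the background gauge of \cite{Tupper}. In all of them, up to normalization,
\begin{align}
e^{\mathcal W[J]}\equiv\Big\langle e^{\int J\cdot\hat\Phi}\Big\rangle=\int[dW][d\eta]\,\exp\Big(-S_0[W,v+\eta]+\int J\cdot\hat\Phi[W,\eta]\Big).
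\label{urules}
\end{align}
This is (ii). \textbf{The finite functional $\mathcal W$ has an expansion in which every propagator is physical}, namely \eqref{proca} or that of $\eta$.

We turn to unitarity. The source vertices in \eqref{urules} contain the factors $e^{-u_ek_e^2}$, which grow without bound at timelike momenta, so the largest time equation cannot be used directly. Pius and Sen \cite{PS} proved cutting rules for entire vertices that all decay in Euclidean directions. The U-gauge vertices do not decay, and I use a different argument. The idea is that an edge is the inverse Laplace transform of a propagator, which can be taken too heavy to be cut.

The input is the cutting equation for ordinary graphs \cite{Veltman,Diagrammar}. Take a dimensionally regularized graph with real polynomial vertices and polynomial numerators, in the metric $(-+++)$. Divide its vertices into two sets, and evaluate one set with the conjugate rules. On each line joining the sets, replace $-i/(k^2+m^2-i0)$ by $2\pi\theta(k^0)\delta(k^2+m^2)$, with energy flowing into the conjugated set. Then the sum over all divisions vanishes.

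Fix the flow times in a graph of \eqref{urules}. Its Minkowski value $I(p;u)$ is obtained from \eqref{param} by Feynman's rotation $\alpha_l\to i\alpha_l$, with the $u_e$ kept real. Average each $m_l^2$ with a smooth function of compact support in $(0,\infty)$. The factor $e^{-i\alpha_lm_l^2}$ then becomes rapidly decreasing, and all products of distributions are defined. Take $d$ so negative that $-d/2-\kappa>0$; other values follow by analytic continuation. I claim that, for real momenta in a bounded set,
\begin{align}
|I(p;u)|\le\text{const}\cdot\exp\Big(C\sum_eu_e\Big)
\label{bound}
\end{align}
for some constant $C$.

The Cartesian components of the momenta decouple in $\cE$, so consider one of them. The functions $q_1=\sum\alpha_lk_l^2$ and $q_2=\sum u_ek_e^2$ of the loop momenta are quadratic and non-negative, and the quadratic part of their sum is positive definite. In suitable linear coordinates $x_j$,
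\begin{align}
q_1=q_1^0+\sum_ja_j(x_j-x_j')^2,\qquad q_2=q_2^0+\sum_jb_j(x_j-x_j'')^2,
\end{align}
with $a_j,b_j\ge0$ and $a_j+b_j=1$. The stationary value and determinant of $q_1+wq_2$ are therefore
\begin{align}
\cE(w)=q_1^0+wq_2^0+\sum_j\frac{w\,a_jb_j(x_j'-x_j'')^2}{a_j+wb_j},\qquad\cU(w)=\cU(1)\prod_j(a_j+wb_j).
\end{align}
For $\re w\ge0$ we have $|a_j+wb_j|\ge a_j$, and so $|\cE(w)-\cE(0)|\le|w|\,\cE'(0)$. For $w>0$ the derivative $\cE'(w)$ is the value of $\sum u_ek_e^2$ at the minimum. There the $k_e$ are the currents in a network of positive resistors, and none can exceed the total current fed in. Thus
\begin{align}
|\cE(w)-\cE(0)|\le|w|\Big(\sum_i|p_i|\Big)^2\sum_eu_e\qquad(\re w\ge0).
\label{network}
\end{align}
If also $|w|=1$, each factor $a_j+wb_j$ has modulus between $1/\sqrt2$ and $1$.

By homogeneity the Minkowski exponent is $i\cE(-i)$, summed over components with the signs of the metric. Since $\cE(0)$ is real, \eqref{network} bounds the real part of this exponent by a multiple of $\sum u_e$. The rest of the integrand grows at most polynomially in $\alpha$ and $u$, and \eqref{bound} follows. The same proof bounds the derivatives of $I$ with respect to $p$. A cut graph is an integral of products of such amplitudes over a compact phase space, so it obeys \eqref{bound} as well.

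We may now take the Laplace transform
\begin{align}
\tilde I(p;\Lambda)=\int_0^\infty\prod_e du_e\,e^{-u_e\Lambda_e^2}\;I(p;u),\qquad\re\Lambda_e^2>C .
\end{align}
If also $-\im\Lambda_e^2>C$, the estimate \eqref{network} allows all the $u_e$ to be rotated together to the positive imaginary axis. The result is the ordinary graph in which each edge is a propagator $1/(k_e^2+\Lambda_e^2)$. By analyticity this identification extends to $\Lambda_e^2-i0$ with real $\Lambda_e^2>C$.

Regard each leaf as a two-point vertex. A root with its trees has one more vertex than it has edges. The usual factors $i$ for vertices and $-i$ for lines thus reproduce the single factor $i$ of a source vertex. All these vertices are real, so the ordinary cutting equation applies to $\tilde I$.

Choose every $\Lambda_e$ larger than $\sum_i|p_i^0|$. The energies of the cut lines are positive and add up to at most this amount, so no edge is cut. Each remaining term is the Laplace transform of the corresponding cut graph with the edges restored. The Laplace transform is injective on continuous functions obeying \eqref{bound}. The cutting equation therefore holds at every fixed $u$, with cuts through ordinary lines only. It is linear in the graph, so it survives the integration over flow times and the continuation in $d$.

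In \eqref{urules} an ordinary line is either a physical scalar or a vector, and on shell the numerator of \eqref{proca} is the sum over three physical polarizations. Write the scattering operator in the presence of real sources as $1+iT_J$. The sum over graphs gives
\begin{align}
T_J-T_J^\dagger=i\,T_J^\dagger T_J ,
\label{unit}
\end{align}
with a sum over the positive-norm Fock space of $W$ and $\eta$ on the right. As in any perturbative cutting equation, the limit of sharp masses is taken after self-energy insertions have been combined with the cut lines, and unstable particles need the treatment of \cite{Veltman}. No poles in $\epsilon$ return in Minkowski space, because their coefficients are continuations of functions that vanish in the Euclidean region. At second order in $J$, for the propagator $\cG_\tau$ of a component of $\hat\eta$ and for $p^0>0$,
\begin{align}
2\im\cG_\tau(p)=\sum_{\text{physical }n}(2\pi)^4\delta^4(p-p_n)\,\big|\langle n|\hat\eta|0\rangle\big|^2 .
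\label{spectral}
\end{align}
Hence \textbf{the same Green functions are unitary off the mass shell}.

At a one-particle pole, a source is joined to the rest of a graph by a single U-gauge line. By \eqref{linear} it supplies a factor $e^{\tau m^2}(1+O(\hbar))$, which cancels in the reduction formula. The S-matrix is therefore the usual one and does not depend on $\tau$. This completes (iii).

It remains to restore the background fields. Let $\hat\Gamma$ be the Legendre transform of $\mathcal W$. Let $R_\tau$ be the classical map $\Phi\mapsto\hat\Phi$, with $\zeta=1$ and $y=0$. It is invertible as a power series by \eqref{linear}. At tree level $\mathcal W[J]$ is the stationary value of $\int J\cdot R_\tau[\Phi]-S$, so at that order $\hat\Gamma\circ R_\tau=S$. Define
\begin{align}
\Gamma_\tau[B,\beta]=\hat\Gamma\big[R_\tau[\Phi[B,\beta]]\big]=S[B,\beta]+O(\hbar),
\label{gammatau}
\end{align}
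where $\Phi[B,\beta]$ is given by \eqref{ugauge}. Since $\Phi[B,\beta]$ is gauge invariant, $\Gamma_\tau$ obeys the Ward identity of the background field method,
\begin{align}
\Big(D_\mu(B)\frac{\delta\Gamma_\tau}{\delta B_\mu}\Big)^a+(t_a\beta)^T\frac{\delta\Gamma_\tau}{\delta\beta}=0 .
\end{align}
At each order a vertex of $\Gamma_\tau$ is a finite sum of products of three kinds of factors: Green functions of $\hat\Phi$, inverse tree propagators, and kernels of $R_\tau$ and of \eqref{ugauge}. The last two kinds are entire functions of the momenta. Thus \textbf{$\Gamma_\tau$ is finite, gauge invariant, independent of $\xi$, and free of unphysical cuts}, which is (iv). It differs from $\hat\Gamma$ by a change of variables, so its tree graphs give the full S-matrix.

The non-polynomial fields \eqref{hat} cannot in general be replaced by polynomial invariants. Take $G=SO(3)$ with a spin-3 scalar. For a range of couplings the unbroken group is the tetrahedral group $A_4$ and all masses are positive \cite{BG,RK}. The vector bosons form a triplet of $A_4$. A gauge invariant polynomial, flowed or not, is an $A_4$ singlet when expanded about $v$, and so cannot create a single vector boson. The field $\hat W$ does, and (i)--(iv) apply to it.

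Finally, suppose that a continuous subgroup $G'$ is unbroken. Then $\theta$ in \eqref{ugauge} is restricted to the broken generators. Sections 2 and 3 concern only ultraviolet poles and do not use $M^2>0$, so $\hat\Phi$ remains ultraviolet finite. It now transforms under local $G'$ transformations. Its invariant combinations are gauge independent; in the electroweak theory they include the Higgs field, the $Z$ field and the photon field strength. They are given by \eqref{urules} with a gauge fixing for $G'$ alone, so the Goldstone bosons and the ghosts of the broken generators are again absent. The massless sector keeps its usual unphysical modes and infrared problems, and I do not claim \eqref{unit} for it.

\section{A One-Loop Calculation}

Take $G=U(1)$ with $t^2=-g^2$ and $V=\frac\lambda4(\phi^T\phi-v^2)^2$, so that $m=gv$ and $m_h^2=2\lambda v^2$. Put $s=-p^2$ and $b(x)=\theta(s-4x)\sqrt{1-4x/s}$.

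In the background gauge of \cite{Tupper}, the vertices linear in the background Higgs field $h$ are
\begin{align}
vh\left[g^2A^2+3\lambda\phi_1^2+(\lambda+\xi g^2)\phi_2^2+2\xi g^2\bar cc\right]-2g\,\phi_2A_\mu\partial_\mu h ,
\end{align}
where $\phi_1$ and $\phi_2$ are the quantum Higgs and Goldstone fields. The cut through one physical and one unphysical line cancels. For the propagator of $h$ one finds, as in \cite{PP},
\begin{align}
32\pi v^2(s-m_h^2)^2\im\cG_{\rm BFG}={}&(s^2-4m^2s+12m^4)\,b(m^2)+9m_h^4\,b(m_h^2)\nonumber\\
&-(s-m_h^2)(s+m_h^2+4\xi m^2)\,b(\xi m^2).
\label{bfg}
\end{align}
The last term is not a sum over physical states. At large $s$ the right side behaves as $-2(3+\xi)m^2s$, which is negative for every $\xi\ge0$.

Now start the flow in the U-gauge, where $\hat\eta=|\chi(\tau)|-v$. With $q=p-k$ and $X=k^2+q^2-p^2$, equation \eqref{chiflow} gives
\begin{align}
\hat\eta(p)=e^{-\tau p^2}\eta(p)-g^2v\int_k\frac{e^{-\tau p^2}-e^{-\tau(k^2+q^2)}}{X}\,W_\mu(k)W_\mu(q)+\dots
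\label{second}
\end{align}
The action contains the vertex $g^2v\,\eta W^2$. The amplitude to create two vector bosons is therefore $-2g^2v\,\varepsilon_1\!\cdot\varepsilon_2\,K(s)$, where
\begin{align}
K(s)=\frac{e^{\tau s}}{m_h^2-s}+\frac{e^{\tau s}-e^{2\tau m^2}}{s-2m^2}=\frac{(m_h^2-2m^2)\,e^{\tau s}}{(m_h^2-s)(s-2m^2)}-\frac{e^{2\tau m^2}}{s-2m^2}.
\end{align}
Summing over polarizations and adding the two-Higgs channel,
\begin{align}
32\pi v^2\im\cG_\tau=(s^2-4m^2s+12m^4)\,K(s)^2\,b(m^2)+\frac{9m_h^4\,e^{2\tau s}}{(s-m_h^2)^2}\,b(m_h^2).
\end{align}
This is non-negative and has only physical thresholds. At $\tau=0$ it tends to a constant at large $s$, which is the origin of the nonrenormalizable divergence of the U-gauge. For $\tau>0$ the leading terms in $K$ cancel, and $e^{-2\tau s}\im\cG_\tau$ falls as $1/s^2$.

The cancellation of the poles can also be checked directly. Let $I_\epsilon=1/(16\pi^2\epsilon)$. The undamped part of the kernel in \eqref{second} is $e^{-\tau p^2}/X$, and
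\begin{align}
D_{\mu\nu}(k)D_{\mu\nu}(q)=\frac{d+(k^2+q^2)/m^2+X^2/4m^4}{(k^2+m^2)(q^2+m^2)} .
\end{align}
Divided by $X$, this has an integral with pole $-p^2I_\epsilon/4m^4$. Divided by $X^2$, it has an integral with pole $I_\epsilon/4m^4$. Each enters with a factor $2g^4v^2$.

Two cubic terms in $\hat\eta$ also contribute. The vertex $-g^2\cA^2\chi$ multiplies each leg by
\begin{align}
-g^2\int_0^\tau d\sigma\int_ke^{-2\sigma k^2}D_{\mu\mu}(k)=-\tfrac32g^2I_\epsilon+\text{finite}.
\end{align}
The iteration of $2\cA_\mu\partial_\mu\chi$ has no pole, because the terms of order $k^{-4}$ in $(p+k)_\mu D_{\mu\nu}(k)p_\nu/[k^2(k^2+k\cdot p)]$ cancel. After the couplings are renormalized, the poles of $\cG_\tau$, in units of $I_\epsilon e^{-2\tau p^2}$, are as follows.
\begin{center}
\begin{tabular}{lcc}
 & coefficient of $1/(p^2+m_h^2)$ & constant\\[2pt]\hline
no flow vertex (\cite{Sonoda}, eq.~(18)) & $3g^2-m_h^2/v^2$ & $1/(2v^2)$\\
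quadratic term on one leg & $m_h^2/v^2$ & $-1/v^2$\\
quadratic term on both legs & $0$ & $1/(2v^2)$\\
cubic terms & $-3g^2$ & $0$
\end{tabular}
\end{center}
Both columns sum to zero. The propagator is finite with $\zeta=1$, in agreement with the finding of \cite{Borgulat} that a flowed scalar needs no renormalization at one loop.

\section{Conclusions}

In the background field gauge, unitarity is manifest only on the lines that join the effective vertices. Imposing the U-gauge after a gradient flow extends it to the vertices themselves. One generating functional has an $R_\xi$ expansion, in which it is finite by power counting, and a U-gauge expansion, in which all cuts are physical. This holds to all orders for every gauge--Higgs theory whose particles are all massive, including theories where no polynomial invariant creates a vector boson.

The price is strict locality of the interpolating fields, although the action and the S-matrix are untouched. The fields are spread over a distance of order $\sqrt\tau$. Their spectral densities grow as $e^{2\tau s}$, so they obey the cutting equation but no K\"all\'en--Lehmann representation. The results are perturbative, and individual U-gauge graphs still diverge. Chiral fermions, and a ghost-free treatment of an unbroken gauge sector, remain to be included.

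\end{document}
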